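\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\hb}{\bar h}

\title{The Exact Worst Case of $\alpha$-Merge Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading constant in the worst-case merge cost of $\alpha$-merge
sort for every $\alpha>1$. On inputs of length $n$ and run-length entropy $\HH$
the cost is at most $C_\alpha n\HH+O(n)$, and some inputs cost
$C_\alpha n\log n-O(n)$, where $C_\alpha$ is given by an explicit formula. For
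$\alpha\ge\varphi$, the golden ratio, $C_\alpha$ is the constant $c_\alpha$ of
Buss and Knop, and we prove the bound $n(c_\alpha\HH+2)$, in which both constants
are optimal. For every $\alpha<\varphi$ we find $C_\alpha>c_\varphi>c_\alpha$.
Thus $\varphi$ is the unique best parameter. This answers both questions of Buss
and Knop about $\alpha$-merge sort.
\end{abstract}

\section{Introduction}

This paper studies the worst case of $\alpha$-merge sort, a stable natural merge
sort introduced by Buss and Knop~\cite{BK}. A natural merge sort cuts its input of
length $n$ into monotone \emph{original runs}, of lengths $r_1,\dots,r_m$, and
merges adjacent runs until one is left. A merge of runs of lengths $a$ and $b$
costs $a+b$, and the \emph{merge cost} is the total over all merges. Writing
$\log$ for $\log_2$, the \emph{entropy} of the input is
\[
\HH=\sum_i\frac{r_i}{n}\log\frac n{r_i}\ \le\ \log m\ \le\ \log n .
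\]

Every merge order costs at least $n\HH$. Powersort of Munro and Wild~\cite{MW} and
the adaptive Shivers sort of Jug\'e~\cite{J} cost $n\HH+O(n)$. Rules that only
compare ratios of run lengths are harder to analyze. For Timsort the leading
constant is $3/2$, by a lower bound of~\cite{BK} and an upper bound of Auger,
Jug\'e, Nicaud and Pivoteau~\cite{AJNP}. For $\alpha$-merge sort with
$\varphi<\alpha\le2$, the main theorem of~\cite{BK} bounds the cost by
$n(c_\alpha\log m+d_\alpha)$, where
\[
c_\alpha=\frac{\alpha+1}{(\alpha+1)\log(\alpha+1)-\alpha\log\alpha}.
\]
Here $d_2\approx1.911$, while $d_\alpha\to\infty$ as $\alpha$ decreases to
$\varphi$. The same paper proves a lower bound $(c_\alpha-o(1))n\log n$ for all
$\alpha>1$. It asks whether $c_\alpha$ is still the right constant for
$\alpha\le\varphi$, and whether $d_\alpha$ has to be unbounded. Jug\'e
\cite[Table~1]{J} lists the bound in the form $c_\alpha n\HH+O(n)$, for the
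constants $1.04<c_\alpha<1.09$ of the Buss--Knop range. Ghasemi, Jug\'e,
Khalighinejad and Yazdanyar~\cite{GJKY} derive $O(n+n\HH)$ from their fast-growth
property. We know of no earlier determination of the constant for any
$\alpha\le\varphi$.

We determine it for all $\alpha>1$; see Table~\ref{tab:bounds}. The answer to the
first question is yes at $\alpha=\varphi$ and no at every $\alpha<\varphi$. The
answer to the second is no: the additive term $2n$ suffices for all
$\alpha\ge\varphi$. Below $\varphi$ the formula for the constant changes at each
root of $\alpha^k(\alpha-1)=1$, and the constant tends to infinity as
$\alpha\to1$. These are results about $\alpha$-merge sort itself; the algorithms
of~\cite{MW,J} remain better in the worst case.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
Range & Upper bound in \cite{BK} & Upper bound here\\ \hline
$\alpha>2$ & none & $n(c_\alpha\HH+2)$\\
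$\varphi<\alpha\le2$ & $n(c_\alpha\log m+d_\alpha)$ & $n(c_\alpha\HH+2)$\\
$\alpha=\varphi$ & no sharp bound & $n(c_\varphi\HH+2)$\\
$1<\alpha<\varphi$ & no sharp bound & $C_\alpha n\HH+O(n)$
\end{tabular}

\bigskip
\begin{tabular}{c|cccccc}
$\alpha$ & 1.2 & 1.3 & 1.4 & 1.5 & $\varphi$ & 2\\ \hline
$c_\alpha$ & 1.006 & 1.012 & 1.021 & 1.030 & 1.042 & 1.089\\
$C_\alpha$ & 1.344 & 1.161 & 1.083 & 1.051 & 1.042 & 1.089
\end{tabular}
\caption{Bounds on the merge cost, and some values of the constants. Every leading
constant in the last column is optimal.}
\label{tab:bounds}
\end{table}

Section~\ref{sec:alg} describes the algorithm and states the theorems.
Section~\ref{sec:lower} proves the lower bound by a recursive construction, a
method taken from~\cite{BK}. Section~\ref{sec:above} proves the upper bound for
$\alpha\ge\varphi$. Sections~\ref{sec:prelim} and~\ref{sec:below} treat
$\alpha<\varphi$, using a potential function, convexity, and finitely many
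evaluations of logarithms at explicit points. We end with open questions.

\section{The $\alpha$-merge sort}\label{sec:alg}

Algorithm~\ref{alg} keeps a stack whose top three runs are $X,Y,Z$, with $Z$ on
top. A test that mentions a missing run is false. For $\alpha=2$ it performs the
same merges as the $2$-merge sort of~\cite{BK}, as shown there.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\For{each original run, from left to right}
 \State push it onto the stack
 \While{$|Y|<\alpha|Z|$ or $|X|<\alpha|Y|$}
  \State \textbf{if} $|X|<|Z|$ \textbf{then} merge $X$ and $Y$ \textbf{else} merge $Y$ and $Z$
 \EndWhile
\EndFor
\State merge $Y$ and $Z$ repeatedly until one run is left
\end{algorithmic}
\caption{The $\alpha$-merge sort, $\alpha>1$.}\label{alg}
\end{algorithm}

Throughout, $\nu=\alpha-1$, $\beta=1/\nu$, $t^+=\max(t,0)$, and
\[
h(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b,\qquad \hb(t)=\frac{h(t,1)}{t+1}.
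\]
The function $\hb$ decreases on $[1,\infty)$, $\hb(1/t)=\hb(t)$, and
$c_\alpha=(\ln2)/\hb(\alpha)$. Let $\alpha_k>1$ be the root of
$\alpha^k(\alpha-1)=1$. Then $\alpha_1=\varphi$, and $\alpha_2,\dots,\alpha_7$ are
approximately
\[
1.465571,\quad1.380278,\quad1.324718,\quad1.285199,\quad1.255423,\quad1.232055.
\]
For $\alpha<\varphi$, let $k=\lfloor\log_\alpha\beta\rfloor$, so that
$\alpha_{k+1}<\alpha\le\alpha_k$.

\begin{definition}
For $\alpha\ge\varphi$, let $C_\alpha=c_\alpha$. For $\alpha_2<\alpha<\varphi$, let
\[
C_\alpha=c_\alpha\cdot\frac{\alpha^2+5\alpha+3}{2(\alpha+1)^2}.
\]
For $k\ge2$, put
\begin{gather*}
y=\alpha^{-k},\quad S=\sum_{i=0}^k\alpha^{-i},\quad T=\sum_{i=0}^k i\alpha^{-i},
\quad N_*=1+S,\quad \tau=\alpha/N_*,\\
K=1+2S+T-y,\qquad H=N_*\ln N_*+T\ln\alpha,
\end{gather*}
and let
\[
C_\alpha=\ln 2\cdot\frac{K/S+1+\tau}{H/S+h(1,\tau)}.
\]
\end{definition}

\begin{theorem}\label{thm:lower}
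Fix $\alpha>1$. For every $n$, some input of length $n$ has merge cost at least
$C_\alpha n\log n-O(n)$.
\end{theorem}

\begin{theorem}\label{thm:above}
For $\alpha\ge\varphi$, the merge cost is at most $n(c_\alpha\HH+2)$.
\end{theorem}

\begin{theorem}\label{thm:below}
Fix $1<\alpha<\varphi$. The merge cost is at most $C_\alpha n\HH+O(n)$.
\end{theorem}

The implied constants depend on $\alpha$. So $C_\alpha$ is the optimal coefficient
of each of $n\HH$, $n\log m$ and $n\log n$. The constant $2$ in
Theorem~\ref{thm:above} is optimal too, as it is for any stable merge
order~\cite{J}: the run lengths $2,n-4,2$ cost $2n-2$ and have $\HH=o(1)$.

\begin{corollary}\label{cor}
$C_\alpha>c_\varphi$ for all $\alpha\ne\varphi$. As $\alpha\to1$,
$C_\alpha\sim\beta/\log\beta$.
\end{corollary}

The function $C_\alpha$ is not continuous. For instance, it drops from about
$1.073$ to about $1.053$ as $\alpha$ passes $\alpha_2$.

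\subsection{Excess and blocks}

Let $\kappa=C_\alpha/\ln2$. The \emph{excess} of a merge of lengths $a,b$ is
\[
g(a,b)=a+b-\kappa h(a,b).
\]
The terms $h$ telescope, so the excesses of all merges add up to the merge cost
minus $C_\alpha n\HH$. The function $g$ is symmetric, convex and homogeneous of
degree one, and $\partial g/\partial a=1-\kappa\ln(1+b/a)$. In each case of the
definition $C_\alpha>1$, because $h(a,b)\le(a+b)\ln 2$ and, as
Section~\ref{sec:lower} shows, $\kappa$ is the ratio of the sums of $a+b$ and
$h(a,b)$ over a family of merges, not all balanced. Hence there is $\rho>1$ such
that $g(a,b)\le0$ exactly when $1/\rho\le a/b\le\rho$.

A sequence $x=(x_0,\dots,x_j)$ is \emph{separated} if $x_{i+1}\ge\alpha x_i$ for
all $i$. We write $P_i=x_0+\dots+x_i$ and $P=P_j$; note that $P_{i-1}<\beta x_i$.
Merging the terms one at a time, starting with $x_0$, has excess
\[
A(x)=\sum_{i=1}^j g(P_{i-1},x_i).
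\]
We call the merges that follow one push a \emph{cascade}.

\begin{lemma}\label{lem:blocks}
Before each push, and before the final line of the algorithm, the stack read from
the top is separated. A cascade processes the old stack in consecutive
\emph{blocks}, as follows. Let $z$ be the current length of the top run. Let $x_0$
be the length of the next old run, let $x_1,\dots,x_j$ be the lengths of the
further old runs that are shorter than $z$, and let $u$ be the length of the one
after these ($\infty$ if there is none). First $x_0,\dots,x_j$ are merged one at a
time. If $P<\alpha z$ or $u<\alpha P$, the result is merged with the top run, and
the next block begins. Otherwise the cascade ends.
\end{lemma}

\begin{proof}
If $|X|<|Z|$, the loop test holds: either $|Y|<\alpha|Z|$, or
$|Y|\ge\alpha|Z|>|X|$. This gives the merges inside the block, and the condition
stated is the loop test after them. Only the top two runs can be new, so the stack
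is separated when the test fails.
\end{proof}

We say that the block \emph{faces} $z$, and that it is \emph{finished} if it is
merged with the top run. A finished block with $j=0$ has $x_0<\alpha z$. If the
pushed run has length $R$, every block satisfies
\begin{equation}\label{eq:basic}
u\ge\max(z,\alpha x_j),\qquad R\le z\le R+\beta x_0 .
\end{equation}
By homogeneity we may take $z=1$. A finished block then has excess
$F(x)=A(x)+g(P,1)$. It leaves a top run of length $N=1+P$, and the next block
starts with a length at least $M=\max(1,\alpha x_j)$. Comparing the terms $a+b$
and $h(a,b)$ separately gives
\begin{equation}\label{eq:F}
F(x)=g(1,x_0)+\sum_{i=1}^j\bigl(g(1+P_{i-1},x_i)+x_i-1\bigr).
\end{equation}
So both $F(x)$ and $F(x)-g(1,x_0)$ are convex in $x$.

For $k\ge2$, the \emph{full block} $x^*=(\alpha^{-k},\dots,\alpha^{-1},1)$ has
$F(x^*)=K-\kappa H$. The definition of $C_\alpha$ says that there is a number $v$
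with
\begin{equation}\label{eq:v}
F(x^*)=-vS,\qquad g(1,\tau)=v .
\end{equation}
For $\alpha_2<\alpha<\varphi$ it says that
\begin{equation}\label{eq:k1}
g(1,\alpha)+g(1+\alpha,\alpha)+g(1+2\alpha,\alpha^2)=0 .
\end{equation}

\section{Lower bound for $\alpha$-merge sort}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first describe an idealized cascade with real lengths, in which a top run of
vanishing length grows through infinitely many blocks. Here $z$ is the current top
length.
\begin{itemize}
\item For $\alpha\ge\varphi$, repeat the block $(\alpha z)$.
\item For $\alpha_2<\alpha<\varphi$, repeat the pair of blocks $(z/\alpha,z)$,
$(\alpha z)$, where $z$ is the top length before the pair.
\item For $k\ge2$, repeat the block $zx^*$, and end with one block $(\alpha z)$.
\end{itemize}
The total excess is $0$. This follows from $g(1,\alpha)=0$ in the first case and
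from \eqref{eq:k1} in the second. In the third, with the last full block facing
$1$, the total is $F(x^*)N_*/S+g(N_*,\alpha)=0$ by \eqref{eq:v}.

The terms of all the blocks together form a separated sequence with bounded
ratios. Each block has $x_j\le z$ if $j\ge1$, and $x_0\le\alpha z$ if $j=0$. The
next term $u$ satisfies $u>z$, and $u<\alpha P$ if $j\ge1$; by periodicity both
hold with a constant factor to spare. In the second case these facts follow from
$(1+\alpha)^2/\alpha>\max(1+2\alpha,\alpha^3)$. In the third they follow from
$\alpha\le yN_*<\alpha S$, which holds as $\nu\le y<\alpha\nu<\alpha/2$ and
$N_*=\alpha\beta+1-\beta y<2S$.

Scale the terms to have sum $1$, and list them as $s_1^*>s_2^*>\cdots$. The $i$-th
takes part in $e_i=O(i)$ merges. Zero excess means that
\begin{equation}\label{eq:zero}
\sum_i e_is_i^*=-\kappa\sum_i s_i^*\ln s_i^* .
\end{equation}

We define a sequence $\mathcal R(n)$ of run lengths with sum $n$. For $n$ below a
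large constant $n_0$, it is $\langle n\rangle$. Otherwise keep the blocks all of
whose terms satisfy $ns_i^*\ge\sqrt n$. They contain $s_1^*,\dots,s_t^*$, where
$t=O(\log n)$. With $s_0=\infty$, put
\[
s_i=\min\bigl(\lceil ns_i^*\rceil-1,\lfloor s_{i-1}/\alpha\rfloor\bigr),
\qquad R=n-(s_1+\dots+s_t).
\]
By induction $0<ns_i^*-s_i\le\alpha\beta$, and so $R=\Theta(\sqrt n)$. Let
$\mathcal R(n)$ be the concatenation of
$\mathcal R(s_1),\dots,\mathcal R(s_t),\langle R\rangle$. All its lengths are at
least $2$, so it is realized by an input.

\begin{claim}
Suppose the stack is empty, or separated with top length at least $\alpha n$. Then
the cascades triggered by $\mathcal R(n)$ merge it into one run and involve no
older run.
\end{claim}

By induction, $s_1,\dots,s_t$ are placed on the stack in turn, and then $R$ is
pushed. Each $s_i$ is slightly below its ideal value. Each top length is $n$ minus
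the sum of the unused $s_i$, so it is above its ideal value by a positive amount
that is $O(\log n)$. Thus $x_j<z$ if $j\ge1$, and $x_0<\alpha z$ if $j=0$. The
inequalities for $u$ persist since all lengths are $\Omega(\sqrt n)$. By
Lemma~\ref{lem:blocks} the cascade follows the ideal pattern, and it stops at the
older runs. This proves the claim.

Let $f(n)$ be the merge cost of $\mathcal R(n)$ minus $\kappa n\ln n$. The last
cascade costs at least $\sum_{i\le t}e_is_i$, so \eqref{eq:zero} gives
\[
f(n)\ge\sum_{i\le t}f(s_i)-O(\sqrt n\log n).
\]
For large $n$ we have $\sum s_i^{2/3}\ge(1+\epsilon)n^{2/3}$, with $\epsilon>0$
fixed. Hence $f(n)\ge n^{2/3}-Bn$ by induction, where $B$ is chosen to cover
$n<n_0$.
\end{proof}

\section{Upper bound proof for $\alpha\ge\varphi$}\label{sec:above}

Here $\rho=\alpha$, $\beta\le\alpha$ and $1+1/\alpha\le\alpha$.

\begin{lemma}\label{lem:chord}
\begin{itemize}
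\item[\rm(a)] If $a\le\alpha b$, then $g(a,b)\le(b-\alpha a)^+$.
\item[\rm(b)] If $1/\alpha\le t\le\alpha\beta$, then $g(t,1)\le\frac12(t-\alpha)^+$.
\item[\rm(c)] If $x$ is separated and $d=\alpha x_j-\nu P$, then $0<d\le x_j$ and
$A(x)\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by convexity from $g(0,b)=b$. In (b) we may assume $t>\alpha$, so
$\alpha<2$ and $\alpha+t\le2+\nu+\beta\le2+\sqrt5$. By Jensen's inequality,
\[
g(t,1)\le\int_\alpha^t\Bigl(1-\log\bigl(1+\tfrac1s\bigr)\Bigr)ds
\le(t-\alpha)\Bigl(1-\log\bigl(1+\tfrac2{\alpha+t}\bigr)\Bigr)\le\frac{t-\alpha}2 .
\]
For (c), the numbers $x_i-\nu P_{i-1}$ increase weakly from $x_0$ to $d$. By (a),
$A(x)\le\sum_{i\ge1}(x_i-\alpha P_{i-1})^+$. If the last positive term has index
$i$, the earlier terms add up to at most $P_{i-1}$, so
$A(x)\le x_i-\nu P_{i-1}\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
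The final line of the algorithm has excess at most $n$, by
Lemma~\ref{lem:chord}(c). It remains to show that a cascade has excess at most the
length $R$ of the pushed run.

\begin{claim}\label{clm:later}
Suppose a block other than the first faces $z$ and starts with $x_0$. This block
and the later ones have total excess at most $\frac12(z-\alpha x_0)^+$.
\end{claim}

We use backward induction, and scale so that $x_0=1$. By \eqref{eq:basic},
$R\le1$ and $z\le1+\beta=\alpha\beta\le\alpha^2$. Hence $j\le1$. Suppose $j=0$ and
the block is finished. Its excess is at most $\frac12(z-\alpha)^+$. Also
$z+1\le(1+1/\alpha)u\le\alpha u$, so the later blocks contribute at most $0$.
Suppose $j=1$. Then $g(1,x_1)\le\frac12(x_1-\alpha)$, and $g(1+x_1,z)\le0$ because
$(1+x_1)/z\in[1/\alpha,\alpha]$. The later blocks contribute at most
$\frac12(1+x_1+z-\alpha^2x_1)^+$. The total is at most $\frac12(z-\alpha)$, since
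$x_1<z$ and $(\alpha^2-2)x_1\ge\alpha^3-2\alpha\ge1$. This proves the claim.

Now scale so that $R=1$, and consider the first block. If it is unfinished, its
excess is $0$ for $j=0$ and at most $x_j<1$ for $j\ge1$. Assume it is finished.

If $j=0$ or $P<1/\alpha$, its excess is at most $1$, by parts (a) and (c) of
Lemma~\ref{lem:chord}. Moreover $1+P\le\alpha u$, so the later blocks contribute
at most $0$.

Otherwise $P=\beta(\alpha x_j-d)$ with $d\le x_j<1$. As $u\ge\max(1,\alpha x_j)$
and $\beta\le\alpha$, both $P-\alpha$ and $1+P-\alpha u$ are at most
$1+\beta-\alpha-\beta d$. This is at most $1-d$ for $\alpha\le2$ and negative for
$\alpha\ge2$. By Lemma~\ref{lem:chord} and Claim~\ref{clm:later}, the cascade has
excess at most $d+\frac12(1-d)+\frac12(1-d)=1$.
\end{proof}

\begin{remark}
For $\alpha=2$ the proof also improves $d_2\approx1.911$ to $1.64$. For runs of
lengths $a,b$ made of $m_1,m_2$ original runs, replace $h(a,b)$ by
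$a\ln(1+m_2/m_1)+b\ln(1+m_1/m_2)$. This is at least $h(a,b)$, and it telescopes to
$n\ln m$. The merge of the pushed run with a first block having $j=0$ now has
excess at most $0$. If $j\ge1$, then $P\le2-d$, the block is finished, and it
contains at least two original runs. That merge then has excess at most
$1+P-c_2(P\log\frac32+\log3)\le-0.36d$. So each cascade has excess at most $0.64R$,
and the merge cost is at most $n(c_2\log m+1.64)$.
\end{remark}

\section{Upper bound for $\alpha<\varphi$ --- preliminaries}\label{sec:prelim}

This section collects the estimates on $\kappa$, $\rho$ and $v$ that we need.

\begin{lemma}\label{lem:k1}
For $k=1$, $\kappa$ is strictly decreasing in $\alpha$, $1.5<\kappa<1.52$, and
$1+1/\alpha\le\rho\le\min(1.72,\beta)$.
\end{lemma}

\begin{lemma}\label{lem:const}
Let $k\ge2$.
\begin{itemize}
\item[\rm(a)] $\nu\le\tau\le y$, $\tau\le\alpha_k-1$, $S\le1/\tau$, $\rho<\beta$,
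and $0<v\le1/6$.
\item[\rm(b)] If $k=2$, then $1.547<\kappa<1.7$ and
$0.036<v\le1.0775\kappa-1.6197$. If also $\alpha\le1.41$, then $\kappa>1.558$.
\item[\rm(c)] If $k\ge3$, then $\kappa>1.594$ and $v\le0.68\kappa-1$. Moreover,
$v<0.1$ if $k=3$, and $v\le0.665\kappa-1$ if $k\ge4$.
\item[\rm(d)] If $k\ge3$, then $g(1,t)+vt<0$ for $\alpha^2-1\le t\le\alpha$.
\item[\rm(e)] If $k\ge3$, then $\kappa\ln\bigl(1+(N_*-y)/\nu\bigr)<k+1+v$.
\end{itemize}
\end{lemma}

Since $\hb(\alpha_3)>0.68$ and $\hb(\varphi)>0.665$, part (c) implies
\begin{equation}\label{eq:bal}
g(1,t)+v(1+t)<0\quad
\begin{cases}\text{for }1/\alpha_3\le t\le\alpha_3&\text{if }k\ge3,\\
\text{for }1/\varphi\le t\le\varphi&\text{if }k\ge4.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:k1}]
The three merges in \eqref{eq:k1} have ratios at most $\beta$, so $\rho\le\beta$.
Differentiating gives
\[
\frac{d\kappa}{d\alpha}
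=\frac{\kappa\ln\alpha-(1+3\alpha)/(2+2\alpha)}{(1+\alpha)^2\,\hb(\alpha)} .
\]
The crude bound $\kappa<1.55$ shows that this is negative. So $\kappa$ lies between
its limits $1/\hb(\varphi)>1.5$ and $1.5197\ldots<1.52<1/\hb(1.72)$. The formula
now gives $d\kappa/d\alpha<-0.079$. The function $1/\hb(1+1/\alpha)$ agrees with
$\kappa$ at $\varphi$, and its derivative is
$-\ln(1+1/\alpha)/\bigl((2\alpha+1)\hb(1+1/\alpha)\bigr)^2>-0.078$. Thus
$\kappa\ge1/\hb(1+1/\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Let $D=\beta y-1\in[0,\nu)$. Then $S=\beta-D$ and $N_*=\alpha\beta-D$, which gives
$\nu\le\tau\le y$ and $S\le1/\tau$. For fixed $k$, $\tau$ increases with $\alpha$,
and it equals $\nu$ at $\alpha_k$. Every merge counted in $F(x^*)$ has ratio at
most $1/\tau$, and the first has a smaller ratio. So $g(1,\tau)\le0$ would give
$F(x^*)<0$, contradicting \eqref{eq:v}. Hence $v>0$ and $\rho<\beta$. We will use
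repeatedly that $\kappa=(1+\tau-v)/h(1,\tau)$, and that this expression decreases
in both $v$ and $\tau$.

For the full block, $1+P_{i-1}=\beta x_i-D$. The ratios $\beta-D/x_i$ lie between
$1$ and $1/\tau=\beta-D/\alpha$. The function $g(t,1)$ is convex, has derivative
less than $1$, and is negative at $t=1$. Therefore
\[
\frac{x_iv}\tau-D\Bigl(1-\frac{x_i}\alpha\Bigr)\le g(1+P_{i-1},x_i)\le\frac{x_iv}\tau .
\]
Summing over $0\le i\le k$ and using \eqref{eq:F} and \eqref{eq:v}, we get
\begin{equation}\label{eq:vb}
k-S+y\ \le\ vS(1+1/\tau)\ \le\ k-S+y+D(k+1-S/\alpha).
\end{equation}
For fixed $k$, the resulting lower bound on $v$ increases with $\alpha$. It gives
$v>0.036$ for $k=2$ and $v>0.063$ for $k=3$. For $k=2$ we also get
$\kappa<\alpha/h(1,\nu)<1.7$.

\medskip\noindent\textbf{Parts (a) and (c) for $k\ge7$.}
Here $\beta>4.3$ and $\nu\le\tau<0.2321$. We have
$S(1+1/\tau)\ge\beta(\beta+1)-D(2\beta+1)$, $S/\alpha\ge\beta-1$, and
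$k-S+y=k-\beta+\nu+\alpha D$. By \eqref{eq:vb}, $v\le1/6$ will follow from
\[
k-\beta+\nu+D\bigl(\alpha+k-\beta+2+\tfrac16(2\beta+1)\bigr)\le\tfrac16\beta(\beta+1).
\]
Put $L=\ln\beta$ and $k=L/\ln\alpha-\theta$, with $0\le\theta<1$. Then
$D=\alpha^\theta-1\le\theta\nu$ and $k\le(\beta+\frac12)L-\theta$. So the left side
is at most
\[
(\beta+\tfrac12)L-\beta+\nu
+\theta\bigl(\nu(\tfrac{19}6+\nu)+(1+\tfrac\nu2)L-\tfrac53\bigr).
\]
The coefficient of $\theta$ is positive. Taking $\theta=1$, it suffices that
\[
f(\beta)=\frac{\beta(\beta+7)}6+\frac53-\frac{4.4}\beta
-\Bigl(\beta+\frac32+\frac1{2\beta}\Bigr)\ln\beta\ \ge\ 0 .
\]
Indeed $f(4.3)>0.1$, and $f'(\beta)\ge0.14-1.5/\beta+4.6/\beta^2>0$ for
$\beta\ge4.3$. Thus $v\le1/6$ and $\kappa\ge(1.2321-1/6)/h(1,0.2321)>1.78$, which
gives (c).

\medskip\noindent\textbf{Parts (a)--(c) for $2\le k\le6$.}
Let $(p,r)$ be $(1.0775,1.6197)$ for $k=2$, $(0.68,1)$ for $k=3$, and $(0.665,1)$
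for $k=4,5,6$. With $k$ fixed, regard
\[
\lambda_-=\frac{1+r+\tau}{p+h(1,\tau)},\qquad \lambda_+=\frac{K/S-r}{H/S-p}
\]
as functions of $\alpha$. The first is decreasing. The intervals
$[\alpha',\alpha'']$ of Table~\ref{tab:num} cover $(\alpha_{k+1},\alpha_k]$, and
each has $\lambda_-(\alpha')\le\lambda_+(\alpha'')$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc|ccccc}
$k$&$\alpha'$&$\alpha''$&$\lambda_-(\alpha')$&$\lambda_+(\alpha'')$&
$k$&$\alpha'$&$\alpha''$&$\lambda_-(\alpha')$&$\lambda_+(\alpha'')$\\ \hline
2&1.380&1.395&1.5649&1.5662& 3&1.324&1.350&1.6159&1.6208\\
2&1.395&1.410&1.5617&1.5625& 3&1.350&1.381&1.6059&1.6090\\
2&1.410&1.425&1.5585&1.5590& 4&1.285&1.300&1.6776&1.6808\\
2&1.425&1.440&1.5555&1.5556& 4&1.300&1.313&1.6697&1.6722\\
2&1.440&1.453&1.5525&1.5529& 4&1.313&1.325&1.6631&1.6646\\
2&1.453&1.466&1.5500&1.5503& 5&1.255&1.286&1.7181&1.7425\\
&&&&& 6&1.232&1.256&1.7541&1.8240
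\end{tabular}
\caption{Values of $\lambda_-$, rounded up, and of $\lambda_+$, rounded down.}
\label{tab:num}
\end{table}

Fix a row, and put $\kappa^\circ=\lambda_-(\alpha')$ and $v^\circ=p\kappa^\circ-r$.
The quantity $K+v^\circ S-\kappa^\circ H$ is a convex function of the entries of
$x^*$, and it is nonnegative at $\alpha''$. Its partial derivative in the entry
$\alpha^{-i}$ is
\[
\partial_i=\min(i+2,k+1)+v^\circ-\kappa^\circ\ln(N_*\alpha^i).
\]
At $\alpha''$, evaluation gives $\partial_i>0$ for $1\le i\le k$, with one
exception: for $k=6$ we have $\partial_1>-0.03$ and $\partial_2>0.5$. As $\alpha$
decreases from $\alpha''$, all these entries increase, and $\alpha^{-2}$ increases
by more than $\alpha^{-1}$ does. By convexity the quantity stays nonnegative. So
$\lambda_-\le\kappa^\circ\le\lambda_+$ throughout the interval.

This says that $F(x^*)/S+g(1,\tau)$ becomes nonnegative when $\kappa$ is replaced
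by $\lambda_-$. That expression decreases in $\kappa$ and vanishes at the true
value. Hence $\kappa\ge\lambda_-$, and
\[
v=1+\tau-\kappa h(1,\tau)\le p\lambda_--r\le\min(p\kappa-r,\ v^\circ).
\]
This gives the upper bounds on $v$. Evaluating $\lambda_-$ at $\alpha_k$, and at
$1.41$ for $k=2$, gives the lower bounds on $\kappa$. It also gives $\kappa>1.65$
for $k=4,5,6$.

\medskip\noindent\textbf{Part (d).}
By \eqref{eq:bal} the inequality holds on $[1/\alpha,\alpha]$. This suffices for
$k=3$, where $\alpha^2-1\ge1/\alpha$. In general, by convexity, it is enough to
find one $t\le\alpha^2-1$ where it holds. For $k=4,5,6$, take $t=1/2$: by (c),
$g(1,\frac12)+\frac v2\le1-0.62\kappa<0$. For $k\ge7$, take $t=2\tau$, which is at
most $\alpha^2-1$ because $N_*>\beta+1-\nu$. We have
\[
2h(1,\tau)-h(1,2\tau)=\int_1^2\ln(1+2\tau/s)\,ds\le2\tau\ln2,
\]
and $\tau/h(1,\tau)\le0.2321/h(1,0.2321)<0.3894$. Hence
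\[
g(1,2\tau)+2\tau v\le-1+2v(1+\tau)+2\kappa\tau\ln2
\le-1+2.4642v+0.54(1.2321-v)<0 .
\]

\medskip\noindent\textbf{Part (e).}
For fixed $k$, the logarithm decreases with $\alpha$. For $k=3$ it is less than
$2.42$, while $\tau>0.3527$ and $v>0.063$ give $\kappa<1.662$. For $k=4$ it is
less than $2.68$, while $\tau>0.3044$ gives $\kappa<1.841$. Both cases follow. For
$k\ge5$, the left side is less than $\alpha\ln(\alpha\beta^2)/h(1,\nu)$, which
decreases with $\alpha$. So it suffices to compare this with $k+1$ at
$\alpha=\alpha_{k+1}$, where $k+1=L/\ln\alpha$. The required inequality becomes
$\alpha\ln\alpha\,(L+\ln\alpha)<\nu L^2$. It follows from
$(1+\nu/2)(1+\nu/L)<L$, which holds at $\nu=0.2555$ and hence for all smaller
$\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The constant $c_\alpha$ is increasing. For $k=1$ use Lemma~\ref{lem:k1}. For
$k\ge2$ we have $\kappa>1.547>1/\hb(\varphi)$. As $\alpha\to1$, we have
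$\tau\sim\nu$, and $v\to0$ by \eqref{eq:vb}. So
$\kappa=(1+\tau-v)/h(1,\tau)\sim\beta/\ln\beta$.
\end{proof}

\section{Upper bound proof for $\alpha<\varphi$}\label{sec:below}

Put $v=0$ when $k=1$. Define
\[
\mu=\begin{cases}1/\rho&k=1,\\ \alpha/2.629&k=2,\\
\max\{\alpha/(\alpha+1),\alpha^{-2}\}&k\ge3,\end{cases}
\qquad
V(t)=\begin{cases}\max\{v,g(1,t)\}&0<t<\mu,\\0&t\ge\mu.\end{cases}
\]
The function $V$ is nonincreasing, with values in $[0,1]$. We have $\rho>\alpha$,
and also $1/\rho\le\mu$, that is, $\kappa\ge1/\hb(\mu)$. For $k\ge3$ the latter
follows from $\mu>0.569$. For $k=2$ and $\alpha\le1.41$, it follows from
$\mu>0.525$ and $\kappa>1.558$. For $k=2$ and $\alpha\ge1.41$, it follows from
$\mu>0.5363$ and $\kappa>1.547$. Consequently
\begin{equation}\label{eq:gV}
g(1,t)\le V(t)\qquad(0<t\le\alpha).
\end{equation}

Fix $\nu_0\in(\alpha^{-k-1},\nu)$ so close to $\nu$ that the finitely many strict
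inequalities checked below with $\nu$ also hold with $\nu_0$. A separated sequence
$x$ is \emph{admissible} if $x_0\ge\nu_0$, and either $j=0$ and $x_0\le\alpha$, or
$j\ge1$ and $x_j\le1$. This forces $j\le k$. The next lemma says that $V$ is a
potential function for cascades.

\begin{lemma}\label{lem:main}
If $x$ is admissible, and $j=0$ or $x_j<1$, then
\[
F(x)+N\,V(M/N)\le V(x_0).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
We first show that $A(x)\le V(x_0)$ for the same sequences $x$. Suppose not.
Deleting final terms, we may assume that $g(P_{j-1},x_j)>0$. If $x_j>\rho P_{j-1}$,
then $g(P_{j-1},1)\ge g(P_{j-1},x_j)$, so $F(x_0,\dots,x_{j-1})\ge A(x)$.
Otherwise $P_{j-1}>\rho x_j$. Append $\alpha x_j,\alpha^2x_j,\dots$ for as long as
the terms are less than $1$. Since $\rho\le\beta$, we have
$(\rho+1)/\alpha\ge\rho$. So each new merge, and the merge with $1$, has ratio
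greater than $\rho$, and the extended sequence has $F\ge A(x)$. Both cases
contradict Lemma~\ref{lem:main}.

Consider the cascade of a run of length $R$, and let $B=1/(1-\beta\nu_0)$. Each
finished block after the first adds at least $R$ to the top run. So at most $B+2$
blocks face a length $z<BR$. Each of them costs $O(z)$, since the terms that it
merges are separated and less than $\alpha z$. By \eqref{eq:basic}, all later
blocks have $x_0\ge\nu_0z$. After scaling, Lemma~\ref{lem:main} applies to the
finished ones, and the previous paragraph bounds the excess of an unfinished one.
As $V$ is nonincreasing, these inequalities telescope. The later blocks therefore
have total excess at most the length that the first of them faces, which is $O(R)$.

Thus all cascades together have excess $O(n)$. The final line of the algorithm
merges a separated sequence, at cost $O(n)$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}.

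\subsection{The full block is extremal}

For $k\ge2$ and $t\le1$, let $V_+(t)=\max\{v,g(1,t)\}$. This equals $g(1,t)$ for
$t\le\tau$, and $v$ for $t\ge\tau$. Let $\Lambda(x)=F(x)+vN$, so that
$\Lambda(x^*)=v$. Let
\[
\Psi(t)=\Lambda(t,1)=g(t,1)+g(1+t,1)+v(2+t).
\]
For $k\ge3$, Lemma~\ref{lem:const}(c) gives
$\Psi(t)\le1+t-\kappa\bigl((2+t)(\ln(2+t)-0.68)-t\ln t\bigr)$. With $\kappa>1.594$,
this is negative at $t=0.569$ and at $t=1$. By convexity,
\begin{equation}\label{eq:psi}
\Psi(t)<0\qquad(0.569\le t\le1,\ k\ge3).
\end{equation}

\begin{lemma}\label{lem:insert}
Let $k\ge3$, and suppose that $x$ ends with the terms
$\eta=\alpha^{-b},\dots,\alpha^{-1},1$, where $b\ge1$. If deleting $\eta$ does not
increase $\Lambda$, then inserting $\eta/\alpha$ just before $\eta$ strictly
increases $\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:full}
Let $x$ be admissible. Suppose that $k\ge3$ and $j\ge1$, or that $k=j=2$. Then
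$\Lambda(x)\le V_+(x_0)$ and $F(x)+g(N,M)\le V_+(x_0)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Let $Q$ be the sum of the terms before $\eta$. Put $t=Q/\eta$ and $t'=\alpha t$ if
$Q>0$, and put $t=t'=\nu$ if $Q=0$. Let $I$ and $I'$ be the means of $\ln$ on
$[N-\eta,N]$ and $[N,N+\eta/\alpha]$. Set $B=t+b+2+v$ and $c=b\ln\alpha+1+I$. The
deletion lowers $\Lambda$ by $\eta(B-\kappa c)$. The insertion raises it by
\[
\frac\eta\alpha\bigl(B+1+t'-t-\kappa(c+\ln\alpha+I'-I)\bigr).
\]
As $\kappa\le B/c$, it suffices to show $B(\ln\alpha+I'-I)<c(1+t'-t)$. Since
$t\ln\alpha\le\nu\ln\alpha+c(t'-t)$, this follows from
\begin{equation}\label{eq:ins}
(2+\nu+v)\ln\alpha+B(I'-I)<1+I .
\end{equation}
Now $I$ is at least the mean of $\ln$ on $[2,2.72]$, so $1+I>1.854$. Next,
\[
I'-I\le\frac\eta{2\alpha N}+\frac\eta{2(N-\eta)}
\le\frac\eta N\Bigl(\frac12+\frac3{4\alpha}\Bigr).
\]
Finally, $N/\eta\ge Q/\eta+b+2\alpha\ge\max(3,B+\nu-v)$. So $B\eta/N$ is at most
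$1$ for $k=3$, and at most $19/18$ for $k\ge4$. Use $v\le0.1$ in the first case
and $v\le1/6$ in the second. The resulting bounds on the left side of
\eqref{eq:ins} increase with $\alpha$. They are less than $1.85$ at $\alpha_3$ and
$\alpha_4$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
Let $\Delta(x)=\Lambda(x)-V_+(x_0)$. For each $j$, split the admissible sequences
into two polytopes, according as $x_0\le\tau$ or $x_0\ge\tau$. By \eqref{eq:F},
$\Delta$ is convex on each. At a vertex, at most one of the constraints
$x_{i+1}\ge\alpha x_i$ and $x_j\le1$ is strict. If none is, then
$x=(\alpha^{-j},\dots,1)$. Otherwise
\begin{equation}\label{eq:vertex}
x=(\xi,\alpha\xi,\dots,\alpha^{a-1}\xi,\ \alpha^{-b},\dots,\alpha^{-1},1),
\qquad \xi\in\{\nu_0,\tau\},\quad a\ge1,\quad b\ge-1,
\end{equation}
and the strict constraint is the one after the first $a$ terms. We call these
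terms the \emph{lower part}, and their sum $Q$. The \emph{upper part} is empty
when $b=-1$.

Let $x$ be a vertex that maximizes $\Delta$ over all the sequences in the
statement. Suppose $\Delta(x)>0$, so that $\Lambda(x)>v$.

First let $x=(\alpha^{-j},\dots,1)$. Then $j\ne k$, as $\Lambda(x^*)=v$. So $k\ge3$,
and $j\ne1$ by \eqref{eq:psi}. For $1<j<k$, maximality lets us apply
Lemma~\ref{lem:insert}, which produces a larger $\Delta$. So $x$ has the form
\eqref{eq:vertex}.

Multiply the lower part by $s$, and let $\Lambda'$ be the derivative of $\Lambda$
at $s=1$. A slightly larger $s$ is admissible and does not increase $V_+(x_0)$.
Hence $\Lambda'\le0$. Put $N_0=N-Q$. As a function of $s$, $\Lambda$ is an affine
function plus $\kappa\bigl(sQ\ln s-(N_0+sQ)\ln(N_0+sQ)\bigr)$. Writing $\Lambda^0$
for its limit at $s=0$, we obtain
\begin{equation}\label{eq:der}
\Lambda'=\Lambda(x)-\Lambda^0+\kappa N_0\ln(1+Q/N_0).
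\end{equation}
Here $\Lambda^0=1+v$ if $b=-1$. Otherwise
$\Lambda^0=\Lambda(\text{upper part})+\alpha^{-b}$.

\medskip\noindent\textbf{Case (A): $b\le0$.}
If $b=-1$, then \eqref{eq:der} gives $\kappa\ln(1+Q)<1$, so $Q<1$. If $b=0$, it
gives $2\kappa\ln(2+Q)<3+v$, so $Q<0.9$. For $k=j=2$, these contradict
$\alpha^3-1>1$ and $\alpha^2-1>0.9$, respectively. So $k\ge3$.

In the lower part, $P_i=\beta(\alpha x_i-\xi)<1$ gives
$\xi/x_i>\alpha\xi/(\nu+\xi)$. The merge ratio $P_{i-1}/x_i=\beta(1-\xi/x_i)$
therefore lies between $1/\alpha$ and $1/(\alpha^2-1)$; this uses
$1-\alpha/2<1/(\alpha+1)$. By Lemma~\ref{lem:const}(d), all merges inside the lower
part have negative excess.

If $b=-1$, then $Q\ge\nu_0(1+\alpha)$, and Lemma~\ref{lem:const}(d) gives
$\Lambda(x)\le g(Q,1)+v(Q+1)<v$. If $b=0$, then
$\Lambda(x)\le\Psi(Q)\le\max\{\Psi(\xi),\Psi(1)\}$. Here $\Psi(1)<0$, and
$\Psi(\xi)<g(1,\xi)$ by \eqref{eq:bal}. Either way $\Delta(x)\le0$, a
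contradiction.

\medskip\noindent\textbf{Case (B): $b\ge1$ and $k\ge3$.}
Let $\eta=\alpha^{-b}$. By maximality and Lemma~\ref{lem:insert}, inserting
$\eta/\alpha$ cannot be admissible. So $\eta<\alpha^2x_{a-1}$. Then
$1<\alpha^{j+1}\xi\le\alpha^{j+1}y$, which forces $j=k$.

If $a=1$, then $\Lambda'=\xi\bigl(k+1+v-\kappa\ln(1+(N_*-y)/\xi)\bigr)>0$ by
Lemma~\ref{lem:const}(e). If $a\ge2$, then
$Q>(\alpha^{-2}+\alpha^{-3})\eta>0.9\eta$ and $N_0\ge3\eta$. Maximality gives
$\Lambda(\text{upper part})\le\Lambda(x)$. So \eqref{eq:der} yields
$\Lambda'\ge\eta(3\kappa\ln1.3-1)>0$. Both contradict $\Lambda'\le0$.

\medskip\noindent\textbf{Case (C): $b=1$ and $k=2$.}
Now $x=(\xi,1/\alpha,1)$. For $x_0<\tau$, the derivative of $\Delta$ in $x_0$ is
$2+v-\kappa\ln(N/(1+x_0))>2-1.7\ln2.25>0$. So $\xi=\tau$. On $[\tau,y]$, the
derivative of $\Lambda$ in $x_0$ is $3+v-\kappa\ln(N/x_0)$. The logarithm is convex
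in $x_0$, so its mean is at most
$\frac12\ln(N_*^2/(\tau y))=\frac12\ln(\alpha N_*^3)$. Since $K=3S$ for $k=2$, we
have $3+v=\kappa H/S$. Using $N_*/S>1.444$ and $T/S>0.75$,
\[
H/S-\tfrac12\ln(\alpha N_*^3)\ge0.25\ln\alpha-0.056\ln N_*>0 .
\]
Thus $\Lambda(x)\le\Lambda(x^*)=v$, a contradiction. This proves the first
inequality.

\medskip
For the second inequality, note that
\begin{equation}\label{eq:MN}
M/N\ge\tau\qquad\text{if }j<k\text{ or }x_j=1 .
\end{equation}
Indeed, $j<k$ gives $N/M\le1+\alpha^{-1}+\dots+\alpha^{-j-1}\le S\le1/\tau$, and
$x_j=1$ gives $M=\alpha$ and $N\le N_*$. In these cases $g(N,M)\le vN$, so the
first inequality suffices.

For $j=k$ we have $M=\alpha x_k$, so $F(x)+g(N,M)-V_+(x_0)$ is convex on the same
polytopes. The only vertices left are of the form $sx^*$ with $s<1$. Let $E(s)$ be
the value of $F+g(N,M)$ at $sx^*$. It is convex, $E(1)=v$, and
\[
sE'(s)=E(s)-2+\kappa\ln(N+M).
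\]
At these vertices $N+M=1+\xi\beta(\alpha^{k+2}-1)>3.62$, and
$\kappa\ln3.62>2-v$ by Lemma~\ref{lem:const}. So $E(s)>v$ would give $E'(s)>0$,
and hence $E(1)>v$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\noindent\textbf{Case (A): $j=0$.}
We have $M/N=\max(1,\alpha x_0)/(1+x_0)\ge\alpha/(\alpha+1)$. If $M/N\ge\mu$, then
\eqref{eq:gV} suffices. Otherwise $\mu=\alpha^{-2}>\alpha/(\alpha+1)$. Then
$k\ge4$, $x_0>\alpha^2-1$, and $V(M/N)=v$. If $x_0<\mu$,
Lemma~\ref{lem:const}(d) gives $g(1,x_0)+v(1+x_0)<v\le V(x_0)$. If $x_0\ge\mu$,
then $x_0\ge\max(\alpha^2-1,\alpha^{-2})\ge1/\varphi$, and \eqref{eq:bal} applies.

\medskip\noindent\textbf{Case (B): $k\ge3$ and $j\ge1$, or $k=j=2$.}
If $x_0<\mu$, use Lemma~\ref{lem:full}. Otherwise $x_0\ge\alpha^{-2}$, and $x_j<1$
forces $j=1$, so $k\ge3$. By \eqref{eq:MN} it suffices to show that $\Lambda\le0$
on the triangle with vertices $(\mu,1)$, $(1/\alpha,1)$ and $(\mu,\alpha\mu)$. The
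first two are covered by \eqref{eq:psi}. If $\Lambda>0$ at the third, then
\eqref{eq:der} with $b=-1$ gives $\Lambda'>\kappa\ln2.138-1-v>0$. By convexity
$\Lambda(1/\alpha,1)>0$, contradicting \eqref{eq:psi}.

\medskip
In the remaining cases $j=1$ and $k\le2$. Here $0.9<P\le1+1/\alpha\le\rho$, so
$g(P,1)\le0$. Also $g(x_0,\alpha x_0)\le0$, so convexity gives
$g(x_0,x_1)\le g(x_0,1)^+$. Hence $F(x)\le V(x_0)$, and we may assume $M/N<\mu$.

\medskip\noindent\textbf{Case (C): $k=2$ and $j=1$.}
By \eqref{eq:MN}, we must show $\Lambda(x)\le V(x_0)$. Since $M/N<\mu$, the point
$x$ lies in the polygon
\[
x_0\ge0.38,\qquad 1.38x_0\le x_1\le1,\qquad 1.629x_1\le1+x_0 .
\]
By Lemma~\ref{lem:const}(b), $\Lambda(x)$ is at most the convex function
\[
0.3803N-1+\kappa\bigl(1.0775N-N\ln N+x_0\ln x_0+x_1\ln x_1\bigr).
\]
Cut the polygon at $x_0=1/2$. At the vertices of the two pieces, this function has
the following upper bounds.
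\[
\begin{array}{c|c@{\qquad}c|c}
(0.5,\ 0.69)&-0.167+0.041\kappa&(1/1.38,\ 1)&0.037-0.028\kappa\\
(0.5,\ 1.5/1.629)&-0.0793+0.0457\kappa&(0.38,\ 0.5244)&-0.275+0.120\kappa\\
(0.629,\ 1)&-0.0001&(0.38,\ 1.38/1.629)&-0.153+0.109\kappa
\end{array}
\]
As $1.547<\kappa<1.7$, the last is less than $0.036$ and the others are negative.
So $\Lambda\le0$ for $x_0\ge1/2$, and $\Lambda\le v\le V(x_0)$ for
$x_0\le1/2<\mu$.

\medskip\noindent\textbf{Case (D): $k=j=1$.}
Here $M=\alpha x_1$. Divide all lengths by $x_0$, and put $s=x_1/x_0$ and
$z=1/x_0$. For $\alpha\le s\le z<\alpha^2$, we must show
\[
E(s,z):=g(1,s)+g(1+s,z)+g(1+s+z,\alpha s)\ \le\ g(z,1)^+ .
\]
The derivative of $E(s,z)-g(z,1)$ in $z$ is
$1-\kappa\ln\bigl(1+(1+\alpha)s/(1+z)\bigr)<1-\kappa\ln2<0$. On the diagonal, with
$t=1/z$, we have $t\,(E(z,z)-g(z,1))=g(1+t,1)+g(2+t,\alpha)$. The derivative of this
in $t$ is greater than $2-\kappa\ln3>0$. These two facts reduce the case $z>\rho$
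to $z=\rho$. So it suffices to show that $E\le0$ on the triangle
$\alpha\le s\le z\le\rho$. By convexity we need only check its vertices, and
$E(\alpha,\alpha)=0$ by \eqref{eq:k1}.

The derivative of $E(\alpha,z)$ is $2-\kappa\ln\bigl(1+(1+\alpha+\alpha^2)/z\bigr)$.
By Jensen's inequality and Lemma~\ref{lem:k1}, its mean on $[\alpha,\rho]$ is at
most
\[
2-\kappa\ln\Bigl(1+\frac{2(1+\alpha+\alpha^2)}{\alpha+1.72}\Bigr)<2-1.5\ln3.89<0 .
\]
So $E(\alpha,\rho)\le0$. Finally, the derivative of $tE(1/t,1/t)$ is
$3-\kappa\ln(1+(2+\alpha)/t)$, which is concave. Its mean on $[1/\rho,1/\alpha]$ is
at least the mean of its endpoint values, namely
\[
3-\frac\kappa2\ln\Bigl((1+\alpha)^2\bigl(1+(2+\alpha)\rho\bigr)\Bigr)
>3-1.52\cdot1.952>0 .
\]
So $E(\rho,\rho)\le0$. This completes the proofs of Lemma~\ref{lem:main} and
Theorem~\ref{thm:below}. \qed

\section{Conclusion and open questions}

The leading constant of $\alpha$-merge sort is now known for every $\alpha>1$, and
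the additive constant is known for $\alpha\ge\varphi$. The golden ratio, where the
analysis of~\cite{BK} stopped, is exactly where the behavior of the algorithm
changes. Below it, a cascade can keep making merges of ratio greater than $\alpha$
long after the pushed run has become negligible.

Our additive term for $\alpha<\varphi$ depends on how close $\nu_0$ is to $\nu$,
and we have not tried to optimize it.

\begin{question}
For $\alpha<\varphi$, what is the least $d$ such that the merge cost is at most
$n(C_\alpha\HH+d)$ on all inputs?
\end{question}

The $\alpha$-stack sort of Auger, Nicaud and Pivoteau~\cite{ANP} never merges $X$
with $Y$, so its cascades are simpler.

\begin{question}
Does the same method give the exact coefficient of $n\log n$ for $\alpha$-stack
sort, for every $\alpha>1$?
\end{question}

\begin{thebibliography}{9}
\bibitem{AJNP} N.~Auger, V.~Jug\'e, C.~Nicaud, and C.~Pivoteau, \emph{On the
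worst-case complexity of TimSort}, ESA 2018. Full version: arXiv:1805.08612.
\bibitem{ANP} N.~Auger, C.~Nicaud, and C.~Pivoteau, \emph{Merge strategies: from
merge sort to TimSort}, preprint hal-01212839, 2015.
\bibitem{BK} S.~Buss and A.~Knop, \emph{Strategies for stable merge sorting},
SODA 2019. Full version: arXiv:1801.04641.
\bibitem{GJKY} E.~Ghasemi, V.~Jug\'e, G.~Khalighinejad, and H.~Yazdanyar,
\emph{Galloping in fast-growth natural merge sorts}, arXiv:2012.03996.
\bibitem{J} V.~Jug\'e, \emph{Adaptive Shivers sort: an alternative sorting
algorithm}, SODA 2020. Full version: arXiv:1809.08411.
\bibitem{MW} J.~I. Munro and S.~Wild, \emph{Nearly-optimal mergesorts: fast,
practical sorting methods that optimally adapt to existing runs}, ESA 2018.
arXiv:1805.04154.
\end{thebibliography}

\end{document}
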